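\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem 5.2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\bd}{Bd}
\DeclareMathOperator{\sh}{Sh}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dg}{degree}

\begin{document}

\title[The Blokh--Oversteegen fixed point theorem]
{A short proof of the Blokh--Oversteegen fixed point theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh and Oversteegen proved that if a branched covering map of the plane with
at most two sheets has no fixed point in an invariant non-separating continuum,
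then its degree is $-2$ and the continuum contains a minimal invariant
continuum $X$ which is indecomposable and fully invariant. We give a short
proof which uses only classical plane topology and prime ends. It applies in
every degree, and shows that each point of $X$ other than a critical value has
at least two preimages in $X$. The fixed point theorems for plane
homeomorphisms and for positively oriented branched covering maps are obtained
along the way.
\end{abstract}

\maketitle

\section{Introduction}

Let $\C$ be the plane. For a continuum $Y\subset\C$, the \emph{topological
hull} $T(Y)$ is obtained by adding to $Y$ its bounded complementary domains.
Sternbach \cite{Ste} asked whether non-separating plane continua have the fixed
point property. For maps which extend to homeomorphisms of the plane, a fixed
point was found by Cartwright and Littlewood \cite{CL} in the orientation
preserving case (Brown \cite{Bro} gave a short proof) and by Bell \cite{Bel78}
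in general. Fokkink, Mayer, Oversteegen and Tymchatyn \cite{FMOT}, developing
ideas of Bell, treated positively oriented branched covering maps; see also
\cite{BFMOT}. Garc\'ia Sassi \cite{GS} found another approach in degree $+2$,
under assumptions on the position of the critical point.

Maps of degree $-2$ were studied by Blokh and Oversteegen \cite{BO}. Their main
theorem is the case $|\dg(f)|\le2$ of the following statement, and our purpose
is to prove it simply.

\begin{mainthm}
Let $f:\C\to\C$ be a branched covering map and let $Y$ be a continuum with
$f(Y)\subset T(Y)$. If $f$ has no fixed point in $T(Y)$, then $f$ is negatively
oriented and $Y$ contains an indecomposable continuum $X$ such that:
\begin{enumerate}
\item $f(X)=X$, and no proper subcontinuum $Z$ of $X$ satisfies
$f(Z)\subset Z$;
\item each point of $X$ which is not a critical value has at least two
preimages in $X$.
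\end{enumerate}
If in addition $|\dg(f)|\le2$, then $\dg(f)=-2$ and $X$ is fully invariant,
that is, $f^{-1}(X)=X$.
\end{mainthm}

The argument of \cite{BO}, the only earlier one known to us, starts from the
theorems of \cite{Bel67,Bel78,FMOT}. It uses Krasinkiewicz's theory of internal
composants to control the preimages of points of $X$. It then modifies $f$, by
means of foliations coming from maximal round balls, so that the tail of an
external ray becomes invariant. Finally it pulls back subarcs of this ray,
called \emph{primes}, and shows that they converge to a proper invariant
subcontinuum of $X$. We keep the idea of this last step and need none of the
other ingredients.

The proof goes as follows. In Section~\ref{prelim} one winding number
computation gives a prime end at which small crosscuts are moved outward. The
results of that section are known, and we prove them directly. They come from
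Bell's theory of variation and outchannels, as developed in \cite{FMOT,BFMOT},
and from the dense channel theorem of Bell, Sieklucki and Iliadis
\cite{Bel67,Sie,Ili}. If (2) fails, then $f$ has an inverse branch $g$ which
maps the channel into itself. In Section~\ref{disks} we find three small disks
$D_2$, $D_1=f(D_2)$ and $D_0=f(D_1)$ such that \emph{$D_0$ separates $D_1$ from
$D_2$ in a neighborhood of $X$}. The disks lie on alternate sides of the
channel, as do the transversal arcs in \cite[Section~5]{BO}. The separation
property is the main new point, and it replaces the invariant ray. It implies
that the $g$-image of an arc between $D_0$ and $D_1$ contains another such arc.
In Section~\ref{conv} we iterate this and obtain a proper invariant
subcontinuum of $X$.

\section{Main notions and tools}\label{notions}

All maps are continuous, and a single point counts as a continuum. A
\emph{branched covering map} $f:\C\to\C$ is a proper map which is a local
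homeomorphism away from finitely many \emph{critical points}, near each of
which it has the form $z^k$ in suitable topological coordinates. It is open,
and it is a $d$-sheeted covering over the complement of its critical values.
Put $s=1$ if $f$ preserves local orientation (is \emph{positively oriented})
and $s=-1$ otherwise. Then $\dg(f)=sd$. If $\Delta$ is a Jordan domain and
$w\notin f(\bd\Delta)$, the argument principle says that the winding number of
$f|_{\bd\Delta}$ about $w$ is $s$ times the number of preimages of $w$ in
$\Delta$, counted with multiplicity. Since $f$ is open,
$\bd f(U)\subset f(\bd U)$ for each bounded open set $U$. Hence
\begin{equation}\label{max}
\text{an unbounded connected set which meets $f(U)$ meets $f(\bd U)$.}
\end{equation}

Let $K$ be a non-degenerate non-separating plane continuum and let
$\Omega=\C\sm K$. Then $\bd K$ is a continuum, and every map $K\to\C\sm\{0\}$
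has a continuous argument. Let $\vp:\{|\zeta|>1\}\to\Omega$ be a Riemann map
with $\vp(\infty)=\infty$. The \emph{external ray} of angle $\theta$ is
$R_\theta=\{\vp(re^{2\pi i\theta}):r>1\}$. Its \emph{principal set} is the
continuum $\Pi(\theta)=\ol{R_\theta}\sm R_\theta\subset\bd K$. A \emph{tail} of
$R_\theta$ is the part with $1<r\le r_0$, for some $r_0>1$.

A \emph{crosscut} is an open arc $Q\subset\Omega$ such that $\ol Q$ is an arc
with both endpoints in $K$. The set $\Omega\sm Q$ has two components, and the
bounded one is the \emph{shadow} $\sh(Q)$. We direct $Q$ so that its shadow is
on the left. Two facts from Carath\'eodory theory will be used (see
\cite[\S17]{Mil} and \cite[Chapter~2]{Pom}).

\begin{enumerate}
\item[(C1)] For each crosscut $Q$, the arc $\vp^{-1}(Q)$ has two distinct
endpoints on the unit circle. Thus $\vp^{-1}(\sh(Q))$ is a Jordan domain,
bounded by the closure of this arc and an open arc $I(Q)$ of the circle, which
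we regard as a set of angles.
\item[(C2)] Every neighborhood of a point of $\Pi(\theta)$ contains the closure
of a crosscut $Q$ with $\theta\in I(Q)$.
\end{enumerate}

It follows from (C1) that $Q\cup\sh(Q)$ is homeomorphic to a closed half-plane,
and that $Q'\subset\sh(Q)$ implies $\sh(Q')\subsetneq\sh(Q)$ and
$I(Q')\subset I(Q)$. Also, if $Q$ lies in $\vp(\{1<|\zeta|<r\})$ then so does
$\sh(Q)$. Hence \emph{any neighborhood of $K$ contains the shadows of all
crosscuts of sufficiently small diameter}.

We need two classical separation theorems (see \cite[Chapter~V]{New}).

\begin{enumerate}
\item[(S1)] If a closed subset of the plane separates two points, then one of
its components separates them.
\item[(S2)] (Janiszewski) If two compact plane sets have connected intersection
and neither separates $p$ from $q$, then their union does not separate $p$ from
$q$.
\end{enumerate}

\begin{lemma}\label{jan}
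Let $C$ be a crosscut. Let $\Gamma\subset\Omega$ and $B\subset\C\sm\ol C$ be
connected sets such that $\Gamma\cap B$ contains points $p\notin\sh(C)$ and
$q\in\sh(C)$. Then every continuum $A$ which contains both endpoints of $C$
meets $\Gamma\cup B$.
\end{lemma}

\begin{proof}
Otherwise $\Gamma$ joins $p$ to $q$ off $K\cup A$, and $B$ joins them off
$\ol C\cup A$. These two compact sets intersect in $A$. By (S2) their union
does not separate $p$ from $q$. But $K\cup\ol C$ does.
\end{proof}

\section{Basic preliminaries}\label{prelim}

The following holds for the rest of the paper.

\smallskip
\noindent\textbf{Main Assumption.} \emph{We are given a branched covering map
$f$ of the plane and a continuum $Y$ with $f(Y)\subset T(Y)$. No point of
$T(Y)$ is fixed by $f$.}
\smallskip

By \eqref{max}, if $Z$ is a continuum and $f(Z)\subset T(Z)$, then
$f(T(Z))\subset T(Z)$. Consider the non-separating continua $K\subset T(Y)$
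with $\bd K\subset Y$ and $f(K)\subset K$. This family contains $T(Y)$ and is
closed under nested intersections, so it has a minimal member $K$. Since $K$
contains no fixed point, it is non-degenerate. We use the notation of
Section~\ref{notions} for this $K$ and put $X=\bd K\subset Y$. If $Z\subset X$
is a continuum with $f(Z)\subset Z$, then $T(Z)=K$ by minimality, and so
$X=\bd T(Z)\subset Z$. This proves our first standing fact.

\begin{enumerate}
\item[(A0)] No proper subcontinuum $Z$ of $X$ satisfies $f(Z)\subset Z$.
\end{enumerate}

We measure arguments in full turns. The function $f(z)-w$ does not vanish on
the diagonal of $K\times K$, so it has a continuous argument $\alpha(z,w)$ on
this diagonal, and hence on a neighborhood of it in $\C^2$. Fix $\delta>0$ such
that $\alpha(z,w)$ is defined whenever $|z-w|<\delta$ and $\dist(w,K)<\delta$.
Call a crosscut \emph{small} if its diameter is less than $\delta$. The proof
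of the next lemma is a form of Bell's formula ``index $=$ variation $+\,1$''
\cite{FMOT}.

\begin{lemma}\label{out}
The map $f$ is negatively oriented. Moreover, there is an angle $\beta$ such
that $Q\subset f(\sh(Q))$ for every small crosscut $Q$ with $\beta\in I(Q)$.
\end{lemma}

\begin{proof}
Let $\HH$ be the lower half-plane and let $\psi(\xi)=\vp(e^{2\pi i\xi})$ be the
universal covering $\HH\to\Omega$. The function $f(k)-\psi(\xi)$ does not
vanish on $K\times\HH$. Since $\HH$ is contractible, it has a continuous
argument $\lambda(k,\xi)$, and $\lambda(k,\xi+1)=\lambda(k,\xi)+1$. For
$|k-\psi(\xi)|<\delta$ put
\[
j(k,\xi)=\alpha(k,\psi(\xi))-\lambda(k,\xi).
\]
This function is continuous and integer-valued, and $j(k,\xi+1)=j(k,\xi)-1$.

Let $Q$ be a crosscut directed from $k$ to $k'$. Let $w=\psi(\xi)\in Q$, and
suppose that $|z-w|<\delta$ for all $z\in\ol Q$. Denote by $n(Q,w)$ the number
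of preimages of $w$ in $\sh(Q)$, with multiplicity. We claim that
\begin{equation}\label{count}
j(k',\xi)-j(k,\xi)=s\,n(Q,w).
\end{equation}
Indeed, $\lambda(\cdot,\xi)$ extends to a continuous argument of $f(z)-w$ on an
open set $O\supset K$ which contains no preimage of $w$. The set
$(Q\cup\sh(Q))\sm O$ is compact. So there is a Jordan domain
$\Delta\subset\sh(Q)$, bounded by a subarc $[p,p']$ of $Q$ and an arc in $O$,
such that $Q\sm[p,p']$ and $\sh(Q)\sm\Delta$ lie in $O$. By the argument
principle,
\[
s\,n(Q,w)=\alpha(p',w)-\alpha(p,w)+\lambda(p,\xi)-\lambda(p',\xi).
\]
This gives \eqref{count}, because $\alpha(\cdot,w)-\lambda(\cdot,\xi)$ is
constant on each of the subarcs $[k,p]$ and $[p',k']$ of $\ol Q$. The same
computation applies if $k=k'$, provided that $\vp^{-1}(Q)$ has distinct
endpoints. If $Q$ is small, the left side of \eqref{count} is constant along a
lift of $Q$, so $n(Q)=n(Q,w)$ does not depend on $w\in Q$.

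Now take any family of small crosscuts whose arcs $I(Q)$ cover the circle. Such
families exist by (C2). Choose a minimal finite subcover, with $m$ members.
Their lifts to $\HH$ can be listed as arcs $L_i$, $i\in\mathbb Z$, with real
endpoints $a_i,b_i$, so that
\[
a_i<a_{i+1}<b_i<b_{i+1},\qquad L_{i+m}=L_i+1.
\]
Let $k_i$ be the initial endpoint of $Q_i=\psi(L_i)$, and let $j_i$ be the
constant value of $j(k_i,\cdot)$ on $L_i$. Follow $L_{i+1}$ from $a_{i+1}$ to
its first point $\xi_i$ on $L_i$. This piece, together with the piece of $L_i$
from $a_i$ to $\xi_i$, projects to an arc $Q_i'$ from $k_i$ to $k_{i+1}$ whose
shadow lies in $\sh(Q_i)$. Applying \eqref{count} to $Q_i'$ and $\xi_i$, we get
\[
j_{i+1}-j_i=s\,n_i\quad\text{with}\quad 0\le n_i\le n(Q_i).
\]
Since $j_m-j_0=-1$, it follows that $s=-1$ and that $n(Q_i)>0$ for some $i$. In
particular, the arcs $I(Q)$ of the small crosscuts with $n(Q)=0$ do not cover
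the circle. Any angle $\beta$ which they miss has the required property.
\end{proof}

Fix such an angle $\beta$ and put $R=R_\beta$. Call a crosscut $Q$
\emph{essential} if $\beta\in I(Q)$. In that case $R$ meets $Q$ and a tail of
$R$ lies in $\sh(Q)$. We have two more standing facts.

\begin{enumerate}
\item[(A1)] If $Q$ is small and essential, then every unbounded connected
subset of $\Omega$ which meets $Q$ also meets $f(Q)$.
\item[(A2)] If $C$ is essential and $x\in X\sm\ol C$, then all essential
crosscuts in a sufficiently small neighborhood of $x$ lie in $\sh(C)$.
\end{enumerate}

Fact (A1) follows from Lemma~\ref{out} and \eqref{max}, since
$f(\bd\sh(Q))\subset K\cup f(Q)$. Fact (A2) holds because such crosscuts miss
$C$ and meet a tail of $R$ contained in $\sh(C)$.

\begin{lemma}\label{dense}
We have $\Pi(\beta)=X=f(X)$. In particular, every neighborhood of a point of
$X$ contains the closure of an essential crosscut.
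\end{lemma}

\begin{proof}
Let $x\in\Pi(\beta)$. By (C2) there are small essential crosscuts $Q_n\to x$.
By (A1) the ray $R$ meets every $f(Q_n)$, so $f(x)\in\ol R\cap K=\Pi(\beta)$.
Now (A0) gives $\Pi(\beta)=X$. Thus $f(X)\subset X$, and (A0) applied to $f(X)$
gives $f(X)=X$.
\end{proof}

\begin{lemma}\label{thin}
Let $x\in X$, and let $\Gamma\subset\Omega$ be a connected set which meets all
essential crosscuts in some neighborhood of $x$. If a continuum $A$ misses
$\Gamma\cup\{x\}$, then $A\cap X$ is nowhere dense in $X$. In particular, $X$
is indecomposable and so has no cut points.
\end{lemma}

\begin{proof}
Take a closed disk $B$ centered at $x$ which misses $A$, and a point
$p\in\Gamma\cap B$. Suppose that $A\cap X$ has interior in $X$. By
Lemma~\ref{dense} there is an essential crosscut $C$ with both endpoints in
$A$, of diameter so small that $\ol C$ misses $B$ and $p\notin\sh(C)$. By (A2)
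there is a point $q\in\Gamma\cap B\cap\sh(C)$. This contradicts
Lemma~\ref{jan}.

Taking $\Gamma=R$, we see that each proper subcontinuum of $X$ is nowhere dense
in $X$. Hence $X$ is not the union of two of them.
\end{proof}

\section{Creating a separating disk}\label{disks}

\begin{definition}
A point $x\in X$ is \emph{solitary} if it is not critical and no other point of
$X$ is mapped to $f(x)$.
\end{definition}

Our goal is to show that there are no solitary points. First we describe how
$f$ would act on crosscuts near one; compare \cite[Lemma~4.1 and
Theorem~4.3]{BO}.

\begin{lemma}\label{branch}
Let $x$ be solitary. There is a neighborhood $N$ of $K$ such that the following
hold for every sufficiently small open neighborhood $U$ of $x$ and every
essential crosscut $Q$ with $\ol Q\subset U$.
\begin{enumerate}
\item The map $f|_U$ is one-to-one, $N\cap f^{-1}(f(U))\subset U$, and
$f(U\cap X)=f(U)\cap X$.
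\item The arc $f(Q)$ is an essential crosscut, and $Q\subset\sh(f(Q))$.
\item There is a continuous branch $g:\sh(f(Q))\to\sh(Q)$ of $f^{-1}$ which
agrees with $(f|_U)^{-1}$ wherever both are defined.
\item The map $f$ sends the initial endpoint of $Q$ to the terminal endpoint of
$f(Q)$, and the terminal one to the initial one.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $f$ is open, $f(\Int K)\subset\Int K$. So $x$ is the only preimage of
$f(x)$ in $K$, and hence in some compact neighborhood $N$ of $K$. Let $f$ be
one-to-one on an open set $U'\ni x$. The first two claims hold for every
$U\subset U'$ whose image misses the compact set $f(N\sm U')$. The third
follows from the second because $f(X)=X$.

(2) We may assume that $Q$ is small and that $U$ misses $f(U)$. The arc $f(Q)$
misses $X$ by (1) and meets $R$ by (A1). Hence it lies in $\Omega$ and is a
crosscut. By (A1), $Q$ misses the unbounded component of $\Omega\sm f(Q)$. So
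$Q\subset\sh(f(Q))$, and $f(Q)$ is essential.

(3) If $U$ is small enough, then $\sh(Q)\subset N$ and the simply connected
domain $\sh(f(Q))$ contains no critical value. Pick $w\in Q$. By
Lemma~\ref{out}, some branch $g$ of $f^{-1}$ on $\sh(f(Q))$ takes $w$ into
$\sh(Q)$. The image of $g$ is connected and misses $K\cup Q$, so it lies in
$\sh(Q)\subset N$. By (1), $g$ takes points of $f(U)$ into $U$.

(4) By (3), $(f|_U)^{-1}$ carries the shadow side of $f(Q)$ to the shadow side
of $Q$. It reverses the orientation of the plane by Lemma~\ref{out}, so it
reverses the direction of the crosscut.
\end{proof}

The next lemma takes the place of the study of composants in
\cite[Section~3]{BO}.

\begin{lemma}\label{two}
If solitary points exist, then some solitary point has a solitary image.
\end{lemma}

\begin{proof}
Take $x,U,Q,g$ as in Lemma~\ref{branch}. By part (1) of that lemma, all points
of $U\cap X$ are solitary and $f(U\cap X)$ is open in $X$. So it is enough to
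show that solitary points are dense in $X$.

Let $g_1=g,g_2,\dots,g_d$ be the branches of $f^{-1}$ on $\sh(f(Q))$, and let
$R'\subset\sh(f(Q))$ be a tail of $R$. The limit set $X_i$ of the ray $g_i(R')$
is a continuum in $f^{-1}(X)$, so it misses $\Gamma=g(R')$. If $Q'$ is an
essential crosscut close enough to $x$, then $f(Q')$ meets $R'$, and hence $Q'$
meets $\Gamma$. For $i\ge2$ the ray $g_i(R')$ misses $U$ by
Lemma~\ref{branch}(3), so $x\notin X_i$. By Lemma~\ref{thin}, the set
$F=X\cap\bigcup_{i\ge2}X_i$ is nowhere dense in $X$. Since $f$ is open and $R'$
accumulates on all of $X$, the sets $X_1,\dots,X_d$ cover $X$. As $X_1$ is
closed, $X\subset X_1$.

Suppose that $y\ne y'$ are points of $X$ with the same image. Choose
$w_n\in R'$ with $g(w_n)\to y'$. Since $f$ is open, the points $w_n$ also have
preimages tending to $y$. For large $n$ these differ from $g(w_n)$, so
$y\in F$. Thus every non-critical point of $X\sm F$ is solitary.
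\end{proof}

\begin{theorem}\label{sep}
Suppose that solitary points exist. Then there are pairwise disjoint closed
Jordan disks $D_0,D_1,D_2$, whose interiors meet $X$, and a neighborhood $N$ of
$K$ with the following properties.
\begin{enumerate}
\item For $i=1,2$, the map $f$ takes $D_i$ homeomorphically onto $D_{i-1}$, and
$N\cap f^{-1}(D_{i-1})\subset D_i$.
\item Some arc $E$, disjoint from $N$, joins a point $a\in\bd D_1$ to
$f(a)\in\bd D_0$ and has no other point in $D_0\cup D_1$.
\item Every arc in $N$ which joins $D_1$ to $D_2$ meets $D_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{two} there is a point $x$ such that $x$ and $f(x)$ are solitary.
Choose neighborhoods $U_2$ of $x$ and $U_1$ of $f(x)$ as in Lemma~\ref{branch},
so that $U_1$ is a round disk which contains $f(U_2)$ and misses
$U_2\cup f(U_1)$. Take an essential crosscut $Q_2$ with closure in $U_2$. Then
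$Q_1=f(Q_2)$ and $Q_0=f(Q_1)$ are essential crosscuts, $Q_2\subset\sh(Q_1)$,
and $Q_1\subset\sh(Q_0)$.

The set $\sh(Q_0)\cap U_1$ contains $Q_1$, which misses $\sh(Q_2)$. By
Lemma~\ref{dense} it also contains points of $R\cap\sh(Q_2)$. The continuum
$\ol{Q_0}$ misses $\sh(Q_0)\cup U_1$. So Lemma~\ref{jan}, with
$\Gamma=\sh(Q_0)$ and $B=U_1$, shows that some endpoint $z_2$ of $Q_2$ is not
in $\ol{Q_0}$. Put $z_1=f(z_2)$ and $z_0=f(z_1)$. These three points are
distinct, and $z_1,z_2\notin\ol{Q_0}$.

Choose a crosscut $C\subset\sh(Q_0)$ with endpoints $z_2,z_1$ which coincides
with $Q_2$ near $z_2$ and with $Q_1$ near $z_1$. By Lemma~\ref{branch}(4), the
endpoints of $\vp^{-1}(C)$ lie on opposite sides of $\beta$ in $\ol{I(Q_0)}$.
Hence $C$ is essential. Note that $Q_0$ misses $\sh(C)$. Choose also a crosscut
$C'$ with endpoints $z_1,z_0$ whose end pieces are arcs $J_1\subset Q_1$ and
$J_0=f(J_1)\subset Q_0$.

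Let $D_2\subset U_2$ be a closed round disk centered at $z_2$, and put
$D_1=f(D_2)$ and $D_0=f(D_1)$. If $D_2$ is small enough, then the three disks
are pairwise disjoint and:
\begin{enumerate}
\item[(a)] $D_i\cap C'\subset J_i$ for $i=0,1$;
\item[(b)] $D_0$ misses $\ol C$, and every essential crosscut in $D_0$ lies in
$\sh(C)$ (by (A2));
\item[(c)] $D_1\cup D_2$ misses $Q_0$ and the part of $R$ from $\infty$ to its
first point on $Q_0$.
\end{enumerate}
Let $a$ be the point of $J_1\cap D_1$ farthest from $z_1$ along $J_1$. Since
$f|_{U_1}$ is one-to-one, $f(a)$ is the point of $J_0\cap D_0$ farthest from
$z_0$ along $J_0$. Let $E$ be the subarc of $C'$ between them. By (a), it meets
$D_0\cup D_1$ only at its endpoints.

Each curve $\bd D_i$ separates $X$, so by Lemma~\ref{thin} it meets $X$ in more
than one point. Thus the components of $\Omega\cap\bd D_i$ are crosscuts. We
claim that \emph{some essential crosscut $Q\subset D_0$ lies in the shadow of
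no crosscut contained in $\bd D_0$}. Take any essential crosscut
$Q^*\subset\Int D_0$. Only finitely many crosscuts in $\bd D_0$ have $Q^*$ in
their shadow, since a fixed path in $\Omega$ from $Q^*$ to $\infty$ meets all
of them and meets $\bd D_0$ in a compact subset of $\Omega$. If there are none,
put $Q=Q^*$. Otherwise let $Q$ be one of them with maximal shadow. This proves
the claim.

Let $V$ be the unbounded component of $\Omega\sm(\bd D_1\cup\bd D_2)$. It
misses $D_1\cup D_2$, and it contains $Q_0$ by (c). Suppose that it does not
contain $Q$. Apply (S1) in the topological plane $\Omega\cup\{\infty\}$. We get
a crosscut $Q'\subset\bd D_i$, with $i=1$ or $2$, such that $Q\subset\sh(Q')$.
Then $Q'$ is essential. By Lemma~\ref{branch}(2), applied $i$ times,
$f^i(Q')\subset\bd D_0$ is a crosscut whose shadow contains $Q$. This
contradicts the choice of $Q$.

Hence some arc $\Gamma\subset V$ joins a point $p\in Q_0\cap D_0$ to a point
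$q\in Q$. Here $p\notin\sh(C)$, while $q\in\sh(C)$ by (b). Let $N$ be a
neighborhood of $K$ which misses $\Gamma\cup E$ and lies in the neighborhoods
given by Lemma~\ref{branch} for $x$ and $f(x)$. Then (1) and (2) hold. If an
arc $A\subset N$ joins $D_1$ to $D_2$, then the continuum $D_1\cup A\cup D_2$
contains both endpoints of $C$ and misses $\Gamma$. By Lemma~\ref{jan} with
$B=D_0$, it meets $D_0$. This proves (3).
\end{proof}

\section{Pulling back arcs}\label{conv}

We now pull back arcs which join two of the disks. This idea and the term
\emph{prime} are taken from \cite[Section~5]{BO}. Our arcs need not lie on a
ray, and they are allowed to intersect.

\begin{lemma}\label{none}
There are no solitary points.
\end{lemma}

\begin{proof}
Suppose otherwise, and take $D_0,D_1,D_2,N,E,a$ from Theorem~\ref{sep}. Let
$\e>0$. By Lemma~\ref{branch}(2) and (3), there is an essential crosscut whose
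shadow $W$ lies in $N$ and within distance $\e$ of $K$, and which admits a
continuous branch $g:W\to W$ of $f^{-1}$.

Call an arc in $W$ a \emph{prime} if it joins a point $u\in\bd D_0$ to a point
$v\in\bd D_1$ and has no other point in $D_0\cup D_1$. The domain $W$ contains
a tail of $R$, so it meets $D_0$ and $D_1$ by Lemma~\ref{dense}. Hence it
contains a prime $P_0$. Suppose that a prime $P_n$ with endpoints $u_n,v_n$ has
been chosen. By Theorem~\ref{sep}(1), the arc $g(P_n)\subset W$ starts at
$g(u_n)\in\bd D_1$, has no other point in $D_1$, and ends in $D_2$. By
Theorem~\ref{sep}(3) it meets $D_0$. Let $P_{n+1}$ be its subarc from $g(u_n)$
to its first point in $D_0$. This is a prime, and
\begin{equation}\label{pull}
f(P_{n+1})\subset P_n,\qquad f(v_{n+1})=u_n.
\end{equation}

We claim that $\dist(P_n,P_{n+1})\to0$, where $\dist$ is the least distance
between points of two sets. This is trivial if $P_n$ meets $P_{n+1}$ for every
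$n$. If they are disjoint for some $n$, then by \eqref{pull} the same is true
for all larger $n$. In this case order $\bd D_0\sm\{f(a)\}$ counterclockwise
and $\bd D_1\sm\{a\}$ clockwise. Since $f$ reverses orientation, it maps the
second set onto the first preserving order. Cutting the annulus between $D_0$
and $D_1$ on the sphere along $E$ gives a rectangle with these two sets as
opposite sides. Primes miss $E$, so two disjoint primes have their endpoints in
the same order on both sides. Therefore, for all large $n$,
\[
u_n<u_{n+1}\iff v_{n+1}<v_{n+2}\iff u_{n+1}<u_{n+2}.
\]
Thus the sequence $u_n$ is eventually monotone. It converges in $\bd D_0$, and
the claim follows.

Put $Z_\e=\bigcap_m\ol{\bigcup_{n\ge m}P_n}$. This non-empty compact set is
connected. Indeed, suppose it is covered by two open sets at positive distance
from each other. For large $n$ the arc $P_n$ lies in one of them, and by the
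claim $P_{n+1}$ lies in the same one. So the other one misses $Z_\e$. Moreover
$Z_\e\subset\ol W\sm\Int D_0$, and $f(Z_\e)\subset Z_\e$ by \eqref{pull}.

Let $Z$ be a Hausdorff limit of the continua $Z_\e$ along a sequence $\e\to0$.
Then $Z$ is a continuum in $K\cap\ol\Omega=X$ and $f(Z)\subset Z$. Since $Z$
misses $\Int D_0$, it is not all of $X$. This contradicts (A0).
\end{proof}

\begin{theorem}\label{main}
Let $f:\C\to\C$ be a branched covering map and let $Y$ be a continuum with
$f(Y)\subset T(Y)$. If $f$ has no fixed point in $T(Y)$, then $f$ is negatively
oriented and $Y$ contains an indecomposable continuum $X$ such that:
\begin{enumerate}
\item $f(X)=X$, and no proper subcontinuum $Z$ of $X$ satisfies
$f(Z)\subset Z$;
\item each point of $X$ which is not a critical value has at least two
preimages in $X$.
\end{enumerate}
If in addition $|\dg(f)|\le2$, then $\dg(f)=-2$ and $X$ is fully invariant,
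that is, $f^{-1}(X)=X$.
\end{theorem}

\begin{proof}
The map is negatively oriented by Lemma~\ref{out}. The continuum $X$ of
Section~\ref{prelim} is indecomposable by Lemma~\ref{thin}, and it satisfies
(1) by (A0) and Lemma~\ref{dense}. Part (2) follows from $f(X)=X$ and
Lemma~\ref{none}.

Suppose that $|\dg(f)|\le2$. Since $X$ is infinite, (2) forces $\dg(f)=-2$. A
point of $X$ which is not a critical value then has both of its preimages in
$X$. A critical value in $X$ has only one preimage, which lies in $X$ because
$f(X)=X$. Hence $f^{-1}(X)=X$.
\end{proof}

We end with two remarks. Theorem~\ref{main} gives a fixed point in $T(Y)$
whenever $\dg(f)\ge-1$. So the proof above also establishes the theorems of
Cartwright and Littlewood and of Bell on homeomorphisms, and the theorem of
\cite{FMOT} in the case of branched covering maps.

Like \cite{BO}, we do not decide whether the fixed point free case occurs in
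degree $-2$. When $X$ is fully invariant, the pullback of a prime may end in
the other component of $f^{-1}(D_1)$, and our argument does not separate that
component from $D_1$.

\begin{thebibliography}{BFMOT13}

\bibitem[Bel67]{Bel67}
H.~Bell, \emph{On fixed point properties of plane continua}, Trans. Amer. Math.
Soc. \textbf{128} (1967), 539--548.

\bibitem[Bel78]{Bel78}
H.~Bell, \emph{A fixed point theorem for plane homeomorphisms}, Fund. Math.
\textbf{100} (1978), 119--128.

\bibitem[BFMOT13]{BFMOT}
A.~M. Blokh, R.~J. Fokkink, J.~C. Mayer, L.~G. Oversteegen and E.~D. Tymchatyn,
\emph{Fixed point theorems for plane continua with applications}, Mem. Amer.
Math. Soc. \textbf{224} (2013), no.~1053.

\bibitem[BO09]{BO}
A.~Blokh and L.~Oversteegen, \emph{A fixed point theorem for branched covering
maps of the plane}, Fund. Math. \textbf{206} (2009), 77--111. Numbering follows
the preprint arXiv:0904.2944.

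\bibitem[Bro77]{Bro}
M.~Brown, \emph{A short short proof of the Cartwright--Littlewood theorem},
Proc. Amer. Math. Soc. \textbf{65} (1977), 372.

\bibitem[CL51]{CL}
M.~L. Cartwright and J.~E. Littlewood, \emph{Some fixed point theorems}, Ann.
of Math. \textbf{54} (1951), 1--37.

\bibitem[FMOT08]{FMOT}
R.~J. Fokkink, J.~C. Mayer, L.~G. Oversteegen and E.~D. Tymchatyn, \emph{The
plane fixed point problem}, arXiv:0805.1184.

\bibitem[GS21]{GS}
A.~Garc\'ia Sassi, \emph{Fixed points for branched covering maps of the plane},
Fund. Math. \textbf{254} (2021), 1--14.

\bibitem[Ili70]{Ili}
S.~D. Iliadis, \emph{Location of continua on a plane and fixed points}, Vestnik
Moskov. Univ. Ser. I \textbf{25} (1970), no.~4, 66--70.

\bibitem[Mil00]{Mil}
J.~Milnor, \emph{Dynamics in one complex variable}, second ed., Vieweg,
Wiesbaden, 2000.

\bibitem[New51]{New}
M.~H.~A. Newman, \emph{Elements of the topology of plane sets of points},
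second ed., Cambridge University Press, 1951.

\bibitem[Pom92]{Pom}
Ch.~Pommerenke, \emph{Boundary behaviour of conformal maps}, Springer, Berlin,
1992.

\bibitem[Sie68]{Sie}
K.~Sieklucki, \emph{On a class of plane acyclic continua with the fixed point
property}, Fund. Math. \textbf{63} (1968), 257--278.

\bibitem[Ste35]{Ste}
L.~Sternbach, Problem 107 (1935), in: \emph{The Scottish Book}, Birkh\"auser,
Boston, 1981.

\end{thebibliography}

\end{document}
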